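# Integrable measure equivalence and asymptotic cones beyond polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austin proved that integrably measure equivalent groups of polynomial growth have bi-Lipschitz asymptotic cones, and asked how far this extends among amenable groups. We show that it fails for solvable groups, even for orbit equivalences whose cocycles have finite moments of all orders. We construct a finitely generated solvable group $G$ that is equivalent in this strong sense to $G\times A$ for every finitely generated torsion-free nilpotent group $A$. Infinitely many of these products have pairwise inequivalent cones.

For polycyclic groups, part of Austin's theorem survives. The cocycles are bi-Lipschitz with high probability, so every separable subset of a cone of one group embeds in the corresponding cone of the other.

## 1. Introduction

All countably infinite amenable groups are measure equivalent, by Ornstein and Weiss [OW]. Integrable measure equivalence (IME), introduced by Bader, Furman and Sauer [BFS], requires in addition that the two cocycles have integrable word length. This relation retains a good deal of geometry. It preserves growth (Bowen, in [Aus, Appendix B]) and the isoperimetric profile [DKLMT]. Austin [Aus] proved that IME groups of polynomial growth have bi-Lipschitz asymptotic cones. Cantrell [Can] sharpened this, and Delabie, Llosa Isenrich and Tessera [DLT] proved the converse.

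Austin asked for which amenable groups his theorem persists, allowing any choice of ultrafilters [Aus, Question 5.1]. To our knowledge, no amenable counterexample was known. The closest earlier result is due to Delabie, Koivisto, Le Maître and Tessera [DKLMT]. They showed that $\mathbb Z/k\mathbb Z\wr\mathbb Z$ and $\mathrm{BS}(1,k)$ are $L^p$ orbit equivalent for every finite $p$, so that IME preserves neither finite presentability nor asymptotic dimension. Those two groups, however, have isometric cones.

Call two groups **$L^{<\infty}$ orbit equivalent** if they admit an orbit equivalence whose cocycles lie in $L^p$ for every finite $p$. This implies IME. Let $A_s=\mathbb Z^s\rtimes\mathbb Z$, where $\mathbb Z$ acts by a single unipotent Jordan block. This group is nilpotent of class $s$, and $A_2$ is the Heisenberg group.

**Theorem 1.1.** *There is a finitely generated, residually finite, solvable group $G$, of derived length at most three, with the following properties.*

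1. *For every finitely generated torsion-free nilpotent group $A$, the groups $G$ and $G\times A$ are $L^{<\infty}$ orbit equivalent.*
2. *If $s\ge2$ and $A$ has class less than $s$, then no asymptotic cone of $G\times A$ is bi-Lipschitz equivalent to any asymptotic cone of $G\times A_s$.*

Thus $G$, $G\times A_2$, $G\times A_3,\dots$ lie in one IME class, and no two of them share a cone. The assumption on moments cannot be raised to $p=\infty$, since that would give a quasi-isometry. Passing to finite-index subgroups, we also obtain the following.

**Corollary 1.2.** *Any two finitely generated groups of polynomial growth become IME after taking the direct product with $G$.* ∎

Our second result is a positive one.

**Theorem 1.3.** *Let $\Gamma$ and $\Lambda$ be virtually polycyclic and IME. There is $K\ge1$ such that every separable subset of an asymptotic cone of $\Gamma$ has a $K$-bi-Lipschitz embedding into the cone of $\Lambda$ with the same ultrafilter and scaling sequence. The same holds with the groups exchanged.*

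Part 1 of Theorem 1.1 is a quantitative form of the stability of Jones and Schmidt [JS], under which an equivalence relation absorbs the hyperfinite one. We find in $G$ a sequence of bits that can be flipped by short words, but that the generators very rarely disturb. The digits of an odometer for $A$ can then be stored in these bits. Such odometers underlie the Følner tilings of [DKLMT, DLT]. The group $G$ is a diagonal product of finite groups, in the tradition of B. H. Neumann [Neu] and of Brieussel and Zheng [BZ].

Theorem 1.3 follows Austin's use of straight-line segments and the subadditive ergodic theorem. We add the Mautner phenomenon, and we replace his volume comparison by an argument with Tessera's controlled Følner sets [Tes].

## 2. Background and first steps

### 2.1. Conventions

Discrete groups carry finite symmetric generating sets, and $|g|$ denotes word length. In a free action, the **orbit distance** from $w$ to $gw$ is $|g|$. Two free probability-preserving actions with the same orbits form an $L^p$ orbit equivalence if, for each generator $g$ of either group, the distance from $w$ to $gw$ in the other group is an $L^p$ function of $w$.

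An asymptotic cone of $\Gamma$ is an ultralimit of the pointed spaces $(\Gamma,e,d/r_i)$, where $r_i\to\infty$ along a non-principal ultrafilter $\omega$. Word metrics are left-invariant until Section 5. A cone of a product is the product of the cones. The cones of a finitely generated nilpotent group are bi-Lipschitz to its associated Carnot group, whose step is at most the class [Pan1]. We write $N_s=\mathbb R^s\rtimes\mathbb R$ for the Carnot group of $A_s$.

A space $N$ is a **Lipschitz retract** of $Y$ if there are Lipschitz maps $\iota:N\to Y$ and $\rho:Y\to N$ with $\rho\circ\iota=\mathrm{id}$. The letter $C$ denotes a constant that may change from line to line.

### 2.2. Registers

Let $\mathbb B=\{0,1\}^{\mathbb N}$, with the uniform product measure.

**Definition 2.1.** A **register** for $\Gamma$ is a free probability-preserving action on a product $Z\times\mathbb B$ that descends to an action on $Z$ and has the following property. Off a null set, $(z,b)$ and $(z',b')$ lie in the same orbit if and only if $z,z'$ lie in the same orbit and $b,b'$ differ in finitely many bits.

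Let $\ell(j)$ be the essential supremum of the orbit distance between $(z,b)$ and $(z,b')$, over $b,b'$ that agree beyond position $j$. Let $\varepsilon(j)$ be the largest probability that a generator changes some bit beyond position $j$.

- The register is **fast** if $j^{-1}\log\ell(j)\to0$ and $j^{-1}\log\varepsilon(j)\to-\infty$.
- It is **tame** if $Z$ is a point, $\ell(j)\le Ce^{Cj}$ and $\varepsilon(j)\le Ce^{-j/C}$.

**Proposition 2.2.** *If $G$ has a fast register and $A$ has a tame register, then $G\times A$ and $G$ are $L^{<\infty}$ orbit equivalent.*

*Proof.* Let $G\times A$ act on $(Z\times\mathbb B)\times\mathbb B$ by the product action. Define
$$\Psi(z,b,b')=(z,(b_1,b'_1,b_2,b'_2,\dots)).$$
This is an isomorphism onto $Z\times\mathbb B$, and by Definition 2.1 it carries $(G\times A)$-orbits onto $G$-orbits. Write $w=(z,b,b')$.

Let $g$ be a generator of $A$, and let $J$ be the position of the last bit of $b'$ that it changes. The $G$-distance from $\Psi(w)$ to $\Psi(gw)$ is at most $\ell_G(2J)$. This has all moments, because $J$ has an exponential tail and $\ell_G$ grows subexponentially.

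Now let $g$ be a generator of $G$. Let $J$ be the last position at which $g$ changes a bit of either $(z,b)$ or $\Psi(w)$. Then $J$ has a superexponentially small tail. The points $\Psi(gw)$ and $g\Psi(w)$ have the same $Z$-coordinate, and their bits agree beyond position $2J$. Therefore
$$d_G(\Psi(w),\Psi(gw))\le1+\ell_G(2J),$$
$$d_{G\times A}\big(w,\Psi^{-1}(g\Psi(w))\big)\le1+\ell_G(J)+\ell_A(J).$$
Both bounds are at most exponential in $J$, so both have all moments. ∎

**Proposition 2.3.** *Every non-trivial finitely generated torsion-free nilpotent group has a tame register.*

This is a crude version of the tilings in [DLT]. We give a direct proof in Appendix A.

### 2.3. Reduction of the main theorem

**Theorem 2.4.** *There is a finitely generated, residually finite, solvable group $G$, of derived length at most three, such that:*

*(a) $G$ has a fast register;*

*(b) if $Y$ is an asymptotic cone of $G$, $s\ge2$, and $N$ is a possibly trivial Carnot group of step less than $s$, then $N_s$ is not a Lipschitz retract of $Y\times N$.*

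*Proof of Theorem 1.1 from Theorem 2.4.* Part 1 follows from (a) and Propositions 2.2 and 2.3. For part 2, every cone of $G\times A_s$ has $N_s$ as a Lipschitz retract. By (b), no cone of $G\times A$ does. ∎

## 3. A solvable group with a fast register

### 3.1. The group

Let $\mathbb F=\mathbb Z/2\mathbb Z$. Let $W=\mathbb F\wr\mathbb Z$ be the lamplighter group, with lamp generator $a$ and shift $t$. Its elements are pairs $(f,i)$, where $f$ is a lamp configuration and $i$ is a position. Put
$$n_1=64,\qquad n_{k+1}=8^{\,n_k^{1/3}}.$$
These are powers of $8$, and $4n_k$ divides $n_{k+1}$. The quotient $W_k=\mathbb F\wr(\mathbb Z/n_k\mathbb Z)$ of $W$ has diameter at most $3n_k$.

Let $H_k\le W_k$ be the group of lamp configurations that vanish on the window $I_k=[n_k/4,n_k/2)$. Let $X_k=W_k/H_k$, with base point $o_k$. The coset of $(f,i)$ is specified by its **site** $i\in\mathbb Z/n_k\mathbb Z$ and by the restriction of $f$ to $i+I_k$. Hence
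$$|X_k|=n_k2^{n_k/4}.$$
The **spine** $\Sigma_k=\{t^io_k:i\in\mathbb Z\}$ contains exactly one point on each site.

We identify elements of $\mathbb F^{X_k}$ with subsets of $X_k$, so that addition is symmetric difference. The group $W$ acts on $\prod_k\mathbb F^{X_k}$, and we call the $k$th factor **level $k$**. For $\sigma\in\{0,1\}$, let $u_\sigma$ equal $\{o_k\}$ at the levels $k\equiv\sigma\pmod 2$, and let it be empty at the other levels. Let $M$ be the submodule generated by $u_0$ and $u_1$, and set
$$G=M\rtimes W=\langle a,t,u_0,u_1\rangle.$$
This group is abelian-by-metabelian. It embeds in $\prod_k(\mathbb F^{X_k}\rtimes W_k)$, so it is residually finite. For $g=m\gamma$ with $m\in M$ and $\gamma\in W$, let $m_k(g)$ be the component of $m$ at level $k$. Then
$$m_k(gg')=m_k(g)+\gamma\, m_k(g').\tag{1}$$

Write $m\in M$ as $p_0u_0+p_1u_1$ with $p_\sigma\in\mathbb F[W]$, and let $\bar p_\sigma\in\mathbb F[\mathbb Z]$ be the image of $p_\sigma$. For $k\equiv\sigma$, the parity of $m_k$ on site $i$ is the sum of the coefficients of $\bar p_\sigma$ over $i+n_k\mathbb Z$. Letting $k\to\infty$ shows that $\bar p_\sigma$ depends only on $m$. We obtain an epimorphism
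$$\pi:G\longrightarrow G_\infty:=\mathbb F^3\wr\mathbb Z$$
that sends $a,u_0,u_1$ to the three lamp generators at the origin. Its kernel lies in $M$. Every element of $\ker\pi$ has an even number of points on each site of each level.

**Lemma 3.1.**

*(a) If $g\in\ker\pi$ and $|g|<n_k/8$, then $m_k(g)=\emptyset$.*

*(b) There is a $W$-invariant partition of $X_k$ into pairs such that each pair, regarded as a configuration supported at level $k$, is an element of $G$ of length at most $8n_k$.*

*Proof.* (a) Take a shortest word for $g$. By (1), $m_k(g)$ is a sum of points $\gamma o_k$, where $\gamma=(f,i)$ is the $W$-part of a prefix. Both $i$ and the support of $f$ lie in $(-n_k/8,n_k/8)$. So $f$ vanishes on $i+I_k$ modulo $n_k$, and $\gamma o_k\in\Sigma_k$. A subset of the spine that is even on every site is empty.

(b) Let $j=n_k/4$ and $a'=t^jat^{-j}$. For $l<k$ we have $j\equiv0\pmod{n_l}$, and for $l>k$ we have $0<j<n_l/4$. So $a'$ fixes $o_l$ exactly when $l\ne k$. For $\sigma\equiv k$, the element $u_\sigma+a'u_\sigma$ is therefore the pair $\{o_k,a'o_k\}$ at level $k$. It has length at most $n_k+4$.

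Since $a'$ normalizes $H_k$, the translates of this pair partition $X_k$. Each translate is a conjugate of the pair by an element of length at most $3n_k$. ∎

### 3.2. The register

*Proof of Theorem 2.4(a).* Let $\overline G$ be the closure of $G$ in $\prod_k(\mathbb F^{X_k}\rtimes W_k)$, with Haar measure. The group $G$ acts freely on it by left multiplication. Write the $k$th coordinate of $z\in\overline G$ as $\gamma_k(z)\cdot\xi_k(z)$, with $\gamma_k(z)\in W_k$ on the left and $\xi_k(z)\in\mathbb F^{X_k}$ on the right.

Let $k(j)$ be the least $k$ with $n_k\ge j^2$. At most $\sqrt{n_k}$ indices $j$ have $k(j)=k$. So we may choose distinct pairs $v_j=\{x_j,x_j'\}\subset X_{k(j)}$ from Lemma 3.1(b). Define $b_j(z)$ to be $1$ if $x_j\in\xi_{k(j)}(z)$, and $0$ otherwise.

Right multiplication by $v_j$ flips $b_j$ and no other bit. The $v_j$ generate a closed subgroup $E\cong\mathbb B$. Hence $z\mapsto(zE,b(z))$ identifies $\overline G$ with the product measure space $(\overline G/E)\times\mathbb B$, and the action of $G$ descends to the first factor.

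We have $zv_j=(zv_jz^{-1})z$, and $zv_jz^{-1}$ is another pair at level $k(j)$. So flipping bit $j$ moves $z$ within its orbit, by distance at most $8n_{k(j)}$. If $k(j)>1$, then $n_{k(j)-1}<j^2$, and therefore $n_{k(j)}<8^{j^{2/3}}$. Thus
$$\ell(j)\le Cj\,8^{j^{2/3}}.$$

Left multiplication by $a$ or $t$ changes no $\xi_k$. Left multiplication by $u_\sigma$ can change $b_j$ only if $\gamma_{k(j)}(z)x_j=o_{k(j)}$. Since $\gamma_k(z)$ is uniform on $W_k$, this has probability $1/|X_{k(j)}|\le2^{-j^2/4}$. Hence
$$\varepsilon(j)\le\sum_{i>j}2^{-i^2/4}.$$
In particular, each element of $G$ almost surely changes only finitely many bits. The action is therefore a register, and it is fast. ∎

## 4. Completion of the proof

It remains to prove Theorem 2.4(b). We show that each cone of $G$ is locally the product of a lamplighter cone and a space in which loops have quadratic fillings.

### 4.1. The word metric at a given scale

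For $S\subset X_k$, let $\tau_k(S)$ be the least length of a closed path at the identity, in the Cayley graph of $W_k$, such that every point of $S$ equals $\gamma o_k$ for some vertex $\gamma$ of the path. The function $\tau_k$ is **monotone** under inclusion and subadditive. The diameter bound for $W_k$, together with (1), gives
$$\tau_k(\gamma S)\le\tau_k(S)+6n_k,\qquad \tau_k(m_k(g))\le|g|+3n_k.\tag{2}$$
Also $\tau_k(\Sigma_k)\le n_k$ and $\tau_k(S)\le6n_k|X_k|$.

For $k\ge2$, let $P_k$ be the set of subsets of $X_k\sqcup X_{k-1}$. Give it the pseudometric obtained by applying $\tau_k+\tau_{k-1}$ to the symmetric difference. Let $G_k$ be the quotient of $G$ by
$$\{g\in\ker\pi:\ m_l(g)=\emptyset\text{ for all }l\le k\},$$
with the word metric from the same generators.

**Proposition 4.1.** *The map*
$$G_k\longrightarrow G_\infty\times P_k,\qquad g\longmapsto(\pi(g),m_k(g),m_{k-1}(g))$$
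*is a quasi-isometry with multiplicative constant $C$ and additive constant $Cn_k$, where $C$ does not depend on $k$.*

*Proof.* We first describe a correction step. Given a level $l$ and $S\subset X_l$, we claim that there is $h\in\ker\pi$, empty at all levels of the other parity, with
$$|h|\le10(\tau_l(S)+1),\qquad m_l(h)+S\subset\Sigma_l.\tag{3}$$

Put $\tau=\tau_l(S)$ and $\sigma\equiv l$. Read a shortest covering path as a word in $a$ and $t$. Insert $u_\sigma$ once for each point of $S$, and then append the inverse of the original word. This gives $h_1\in M$ with $m_l(h_1)=S$ and $|h_1|\le3\tau+1$.

The lamps of $\pi(h_1)$ lie in $[-\tau,\tau]$. So some word $h_2$ in $t$ and $u_\sigma$, of length at most $6\tau+1$, has $\pi(h_2)=\pi(h_1)$. Since $m_l(h_2)\subset\Sigma_l$, the element $h=h_1h_2$ satisfies (3).

If $S$ is even on every site, then so is $m_l(h)+S$, and hence $m_l(h)=S$ exactly. Moreover, our choice of the $n_l$ gives
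$$|h|\le10(6n_l|X_l|+1)<n_{l+2}/8.$$
By Lemma 3.1(a) and parity, $h$ is empty at every level above $l$.

Now let $g\in G$. Choose a word $w$ of length $|\pi(g)|$ with $\pi(w)=\pi(g)$. Then $gw^{-1}\in\ker\pi$, and its component at level $l$ is $m_l(g)+m_l(w)$. Use the correction step to cancel levels $k$ and $k-1$. These two corrections do not interfere, since the levels have different parities. Then cancel levels $k-2,k-3,\dots,1$ in that order, at total cost at most $\sum_{l\le k-2}n_{l+2}/8\le n_k$. What remains is trivial in $G_k$. Using (2) for $w$, we obtain
$$|g|_{G_k}\le C\big(|\pi(g)|+\tau_k(m_k(g))+\tau_{k-1}(m_{k-1}(g))+n_k\big).$$

The reverse inequality, up to the same kind of constants, follows from (2). Applying both inequalities to $g^{-1}g'$, and using (1) and (2), gives the required comparison of distances.

Finally, given a point of $G_\infty\times P_k$, choose $w\in G$ with the prescribed image in $G_\infty$. Multiply it on the left by two elements from (3). This reaches the prescribed configurations up to subsets of the two spines, hence within distance $2n_k$. ∎

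**Corollary 4.2.** *Let $Y$ be the cone of $G$ defined by $\omega$ and $(r_i)$, and let $D$ be the corresponding cone of $G_\infty$. There is an ultralimit $P$ of rescaled spaces $P_{k(i)}$ such that every point of $Y$ has a neighbourhood bi-Lipschitz to an open subset of $D\times P$.*

*Proof.* Let $k'(i)$ be the largest $k$ with $n_k\le r_i$. If $\lim_\omega n_{k'(i)}/r_i=0$, put $k(i)=k'(i)$. Otherwise put $k(i)=k'(i)-1$. Since $n_{k+1}/n_k\to\infty$, in both cases
$$\lim_\omega n_{k(i)}/r_i=0,\qquad\lim_\omega n_{k(i)+1}/r_i>0.$$

By Lemma 3.1(a), the map $G\to G_k$ takes each ball of radius $n_{k+1}/32$ isometrically onto a ball. So $Y$ is locally isometric to the ultralimit of the spaces $(G_{k(i)},d/r_i)$. By Proposition 4.1, that ultralimit is bi-Lipschitz to $D\times P$. ∎

### 4.2. The two factors

A **grid of mesh $\eta$** contracting a closed chain $y_0,\dots,y_m=y_0$ is an array $(y_{i,j})$, with $0\le i\le m$ and $0\le j\le m'$, such that
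$$y_{i,0}=y_i,\qquad y_{0,j}=y_{m,j}=y_{i,m'}=y_0,$$
and adjacent entries are within distance $\eta$. We call $m'$ its height. The height can always be increased by repeating the last row.

**Lemma 4.3.** *A closed chain in $P$ with $m$ steps, each of length at most $\eta$, is contracted by a grid of height $m$ and mesh $\eta$.*

*Proof.* It suffices to construct the grid for representatives $S_0,\dots,S_m=S_0$ in $P_k$. Put
$$R_j=\bigcup_{i<j}(S_i+S_{i+1}),\qquad S_{i,j}=S_0+\big((S_i+S_0)\setminus R_j\big).$$
The boundary conditions hold because $S_i+S_0\subset R_m$. Moreover,
$$S_{i,j}+S_{i+1,j}\subset S_i+S_{i+1},\qquad S_{i,j}+S_{i,j+1}\subset S_j+S_{j+1}.$$
The mesh bound now follows from monotonicity. ∎

The position of the lamplighter induces a $1$-Lipschitz function $\theta:D\to\mathbb R$.

**Lemma 4.4.** *The distance between the endpoints of a continuous path in $D$ is at most $C$ times the oscillation of $\theta$ along the path.*

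*Proof.* If a word keeps the lamplighter in an interval of length $n$, then the element of $G_\infty$ that it represents has length at most $C(n+1)$.

Let $\Omega$ be the oscillation. Choose a finite chain along the path with steps shorter than $\eta$, and join representatives of consecutive points by geodesics in $G_\infty$. For $\omega$-almost every $i$, the resulting word keeps the lamplighter in an interval of length $(\Omega+3\eta)r_i$. Now let $\eta\to0$. ∎

### 4.3. Excluding a retraction

We use the standard filling obstruction given by a central extension. The group $N_s$ is the quotient of $N_{s+1}$ by its one-dimensional centre. A rectifiable loop $\gamma$ in $N_s$ lifts to a horizontal path in $N_{s+1}$, whose endpoints differ by a central element $\mathcal I(\gamma)\in\mathbb R$.

This quantity is the integral of a one-form, so it is additive under subdivision of loops. It is non-zero for some $\gamma$, because any two points of $N_{s+1}$ are joined by a horizontal path. Writing $\delta_\eta$ for the dilations, homogeneity gives
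$$\mathcal I(\delta_\eta\gamma)=\eta^{s+1}\mathcal I(\gamma),\qquad|\mathcal I(\gamma)|\le C\,\mathrm{length}(\gamma)^{s+1}.\tag{4}$$

*Proof of Theorem 2.4(b).* Suppose that $\iota:N_s\to Y\times N$ and $\rho:Y\times N\to N_s$ are Lipschitz, with $\rho\circ\iota=\mathrm{id}$. By Corollary 4.2, we may work locally and replace $Y$ by an open subset of $D\times P$. Write $\iota=(\iota_D,\iota_P,\iota_N)$.

The Lipschitz function $\theta\circ\iota_D$ is Pansu differentiable almost everywhere [Pan2]. After a translation, we may assume that
$$\theta(\iota_D(z))=\theta(\iota_D(e))+\lambda(z)+o(d(e,z)),$$
where $\lambda:N_s\to\mathbb R$ is a continuous homomorphism. Apply Lemma 4.4 to the image of a straight segment in exponential coordinates. For $z,z'$ within distance $C\eta$ of $e$, this gives
$$d(\iota_D(z),\iota_D(z'))\le C|\lambda(z)-\lambda(z')|+o(\eta).\tag{5}$$

Fix a Lipschitz loop $\gamma:[0,1]\to N_s$ at $e$ with $\mathcal I(\gamma)\neq0$. Let $m$ be a positive integer. Choose $\eta$ so small that the error term in (5) is at most $\eta/m$, and put $z_i=\delta_\eta\gamma(i/m)$. In what follows, $C$ depends on neither $m$ nor $\eta$.

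We contract the chain $\iota(z_i)$ in each factor, with mesh at most $C\eta/m$.

- In $P$, use Lemma 4.3. The height is $m$.
- In $D$, use the points $\iota_D(\delta_{1-j/m}z_i)$. Since $\lambda(\delta_cz)=c\lambda(z)$, the mesh bound follows from (5). The height is $m$.
- In $N$, translate so that $\iota_N(e)=e$, and use the points $\delta_{1-j/m^{s-1}}\iota_N(z_i)$. The height is $m^{s-1}$. The mesh bound holds because $N$ has step at most $s-1$, so that for $c,c'\in[0,1]$
$$d(\delta_cw,\delta_{c'}w)\le C|c-c'|^{1/(s-1)}d(e,w).$$

Together these form a grid of height $m^{s-1}$ in $D\times P\times N$. It stays within distance $C\eta$ of $\iota(e)$, so $\rho$ is defined on it when $\eta$ is small. Its image under $\rho$ contracts the chain $(z_i)$ in $N_s$ with mesh $C\eta/m$.

Join adjacent entries by geodesics. This subdivides $\delta_\eta\gamma$ into $m^s+m$ loops of length at most $C\eta/m$, where the last $m$ loops lie between $\delta_\eta\gamma$ and the inscribed polygon. By (4),
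$$\eta^{s+1}|\mathcal I(\gamma)|\le C(m^s+m)(\eta/m)^{s+1}.$$
Thus $|\mathcal I(\gamma)|\le C/m$ for every $m$, which is a contradiction. ∎

This completes the proof of Theorem 1.1.

## 5. Polycyclic groups

In this section word metrics are right-invariant. This does not change the cones, since inversion is an isometry between the two conventions.

### 5.1. Preliminaries

We use the following standard facts.

**(F1)** A virtually polycyclic group has a finite-index subgroup that is a cocompact lattice in a connected solvable Lie group $S$, where $S$ has a closed cocompact triangulable subgroup $R$. Triangulable means simply connected and solvable, with real adjoint eigenvalues. See [Rag, Theorem 4.28] and the construction of the real shadow in [Cor1].

**(F2)** Polycyclic groups and the groups $S$ above carry probability measures $\nu_n$, supported in the ball of radius $n$, with $\|\nu_n-\nu_ng\|\le C|g|/n$. These are the uniform measures on the inverses of Tessera's controlled Følner sets [Tes].

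**(F3)** Fix a finite generating set $\mathcal Y$ of the Lie algebra of a simply connected nilpotent Lie group. Every element $g$ is a product of boundedly many elements $\exp(tY)$ with $Y\in\mathcal Y$ and $|t|\le C|g|$. Also, $|a^nha^{-n}|=o(n)$ for fixed $a$ and $h$. These are the Lie group forms of [Aus, Propositions 3.3 and 3.4]; see also [Cor2].

**(F4)** If $g$ lies in the nilradical of a triangulable group $R$, then $\|\log g\|\le e^{C|g|_R}$ [Gui].

Passing to finite-index subgroups, we assume that $\Gamma$ and $\Lambda$ are lattices as in (F1).

By a **sub-cocycle** over a probability-preserving action of a group $H$, we mean a measurable function $f:H\times X\to[0,\infty)$ such that
$$f(gh,x)\le f(g,hx)+f(h,x),\qquad f(g^{-1},gx)=f(g,x),$$
and such that $\|f(g,\cdot)\|_1$ is bounded on compact sets. The word length of an integrable cocycle is an example. Say that $f$ is **concentrated** if, for some $\kappa\ge1$,
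$$\mu\{x:f(g,x)>\kappa|g|\}\to0\qquad\text{as }|g|\to\infty.$$

**Lemma 5.1.** *Suppose that $H$ carries measures as in (F2) and that $f$ is concentrated. There are $c>0$ and sets $X^{(n)}$ with $\mu(X^{(n)})\to1$ such that*
$$x,gx\in X^{(n)},\quad|g|\le cn\qquad\Longrightarrow\qquad f(g,x)\le2\kappa n.$$

*Proof.* Let $X^{(n)}$ be the set of $x$ for which $\nu_n\{h:f(h,x)\le\kappa n\}>2/3$. Concentration, together with Markov's inequality for bounded $h$, shows that $\sup_{|h|\le n}\mu\{f(h,\cdot)>\kappa n\}\to0$. Hence $\mu(X^{(n)})\to1$.

Choose $c$ so that $\|\nu_n-\nu_ng\|\le1/3$ whenever $|g|\le cn$. If $x,gx\in X^{(n)}$, then some $h$ satisfies both $f(h,x)\le\kappa n$ and $f(hg^{-1},gx)\le\kappa n$. The sum of these two terms bounds $f(g,x)$. ∎

### 5.2. Concentration of sub-cocycles

The next result extends [Aus, Proposition 3.2]. It answers [Aus, Question 3.6] for ergodic actions of these lattices.

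**Proposition 5.2.** *Every sub-cocycle over an ergodic action of $S$ or of $\Gamma$ is concentrated.*

*Proof. Step 1: straight segments.* Let $\mathfrak c$ be a Cartan subalgebra of the Lie algebra of $R$, and let $\mathfrak r_\chi$ be the generalized root spaces with $\chi\ne0$. These spaces generate the Lie algebra of a nilpotent normal subgroup $E$, and $R/E$ is a quotient of the nilpotent group $\exp\mathfrak c$. Let $\mathcal Y$ consist of a basis of $\mathfrak c$ and its negatives, and put $\mathcal A=\exp\mathcal Y$.

For $V\in\mathfrak r_\chi$, choose $a=\exp Y\in\mathcal A$ with $\chi(Y)>0$. Then
$$\exp V=a^n\exp(V')a^{-n},\qquad\|V'\|\le1,\quad n\le C\log(2+\|V\|).\tag{6}$$

We claim that every $g\in R$ is a product of boundedly many factors, each of which is either bounded or of the form $a^n$ with $a\in\mathcal A$ and $0\le n\le C|g|$. By (F3), this holds modulo $E$. The remainder lies in $E$ and has length $O(|g|)$ in $R$. By (F4), and by (F3) applied in $E$, it is a product of boundedly many elements $\exp V$ with $V$ in a root space and $\|V\|\le e^{C|g|}$. Now apply (6).

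*Step 2: invariance of the limits.* Let $f$ be a sub-cocycle for $S$. For $a\in\mathcal A$, the subadditive ergodic theorem gives an $a$-invariant limit
$$\varphi_a=\lim_n n^{-1}f(a^n,\cdot)\quad\text{in }L^1.$$
The symmetry of $f$ gives $\varphi_{a^{-1}}=\varphi_a$. If $|a^nha^{-n}|=o(n)$, then
$$f(a^n,hx)\le f(a^nha^{-n},a^nx)+f(a^n,x)+f(h^{-1},hx)$$
shows that $\varphi_a\circ h\le\varphi_a$. Equality follows, since the two sides have the same integral.

By (F3), this applies to every $h\in\exp\mathfrak c$. Write $a=\exp Y$. If $\chi(Y)\le0$, then $\mathrm{Ad}(a^n)$ grows at most polynomially on $\mathfrak r_\chi$, so by (6) it also applies to $h\in\exp\mathfrak r_\chi$. If $\chi(Y)>0$, use $a^{-1}$ in place of $a$. These elements generate $R$, so $\varphi_a$ is $R$-invariant.

*Step 3: boundedness of the limits.* Put $\Phi=\sum_{a\in\mathcal A}\varphi_a$. Write $g\in S$ as a bounded element times an element of $R$. Steps 1 and 2 give
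$$\big\|\big(f(g,\cdot)-C|g|\Phi\big)_+\big\|_1=o(|g|).\tag{7}$$

Fix $h\in S$. Apply (7) to $g=a^nh$, and use $f(a^n,hx)\le f(a^nh,x)+f(h^{-1},hx)$. In the limit we obtain $\Phi(hx)\le C\Phi(x)$ almost everywhere, with $C$ independent of $h$. Some sublevel set of $\Phi$ has positive measure, so ergodicity implies that $\Phi$ is essentially bounded. By (7), $f$ is concentrated.

*Step 4: the lattice.* Let $f$ be a sub-cocycle over an ergodic action of $\Gamma$ on $X$. Let $\Delta\subset S$ be a relatively compact Borel fundamental domain for right multiplication by $\Gamma$. For $g\in S$ and $d\in\Delta$, write $gd=d'\gamma$ with $d'\in\Delta$ and $\gamma\in\Gamma$, and set
$$g(d,x)=(d',\gamma x),\qquad\tilde f(g,(d,x))=f(\gamma,x).$$
This defines an ergodic action of $S$ on $\Delta\times X$ and a sub-cocycle over it. By Step 3, $\tilde f$ is concentrated. Let $\tilde X^{(n)}$ be the sets given by Lemma 5.1.

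For $\gamma\in\Gamma$, take $n=\lceil C|\gamma|\rceil$ with $C$ large. With probability tending to one, there are $d,d'\in\Delta$ such that $(d,x)$ and $(d',\gamma x)$ both lie in $\tilde X^{(n)}$. These points are related by $d'\gamma d^{-1}$, which has length at most $cn$. Hence
$$f(\gamma,x)=\tilde f(d'\gamma d^{-1},(d,x))\le2\kappa n.\qquad∎$$

### 5.3. The embedding

We recall the setting of [Aus, Section 2.1]. An integrable coupling may be taken ergodic, with fundamental domains $X$ and $Y$ whose intersection has positive measure. It gives ergodic actions $T$ of $\Gamma$ on $X$ and $U$ of $\Lambda$ on $Y$, and integrable cocycles $\alpha:\Gamma\times X\to\Lambda$ and $\beta:\Lambda\times Y\to\Gamma$. If $x$ and $T^gx$ both lie in $X\cap Y$, then
$$U^{\alpha(g,x)}x=T^gx,\qquad\beta(\alpha(g,x),x)=g.\tag{8}$$
Let $\mu$ be the normalized measure on $X$.

**Theorem 5.3.** *There is $K\geq 1$ such that*
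$$\mu\{x:\ K^{-1}|g|\le|\alpha(g,x)|\le K|g|\}\to1\qquad\text{as }|g|\to\infty.$$

*Proof.* The upper bound is Proposition 5.2 for $|\alpha|$.

For the lower bound, apply Proposition 5.2 and Lemma 5.1 to $|\beta|$. This gives $\kappa$, $c$ and sets $Y^{(n)}$. Put $n=\lfloor|g|/3\kappa\rfloor$. Suppose that $x,T^gx\in X\cap Y^{(n)}$ and $|\alpha(g,x)|\le cn$. Then (8) gives $|g|\le2\kappa n$, which is false. Thus, for some $c'>0$,
$$\mu\{x:\ x,T^gx\in X\cap Y,\ |\alpha(g,x)|\le c'|g|\}\to0.\tag{9}$$

Let $\eta>0$. By ergodicity, there is a finite set $Q\subset\Gamma$ such that, for each $g$ and for all $x$ outside a set of measure $\eta$, some $q,q'\in Q$ satisfy $T^qx,\,T^{q'g}x\in X\cap Y$. We have
$$\alpha(q'gq^{-1},T^qx)=\alpha(q',T^gx)\,\alpha(g,x)\,\alpha(q,x)^{-1}.$$
The two outer factors have length $o(|g|)$ in probability. Applying (9) to the finitely many elements $q'gq^{-1}$ gives
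$$\limsup_{|g|\to\infty}\mu\{|\alpha(g,\cdot)|\le c'|g|/2\}\le\eta.$$
Since $c'$ does not depend on $\eta$, this completes the proof. ∎

*Proof of Theorem 1.3.* Cones are complete, so it suffices to embed a countable subset containing the base point. Represent its points by sequences $(g_i^{(j)})_i$ for $j\ge0$, with $g_i^{(0)}=e$. The cocycle identity gives
$$d(\alpha(g,x),\alpha(g',x))=|\alpha(g'g^{-1},T^gx)|.$$

By Theorem 5.3 and a union bound, for each $m$ and for $\omega$-almost every $i$, there is an $x$ such that $\alpha(\cdot,x)$ is $K$-bi-Lipschitz on $\{g_i^{(0)},\dots,g_i^{(m)}\}$. Choose $x_i$ that achieves this for the largest possible $m\le i$. The sequences $(\alpha(g_i^{(j)},x_i))_i$ define the required embedding. ∎

## 6. Remaining issues

The obstruction in Theorem 1.1 is metric, and our proof does not distinguish the cones topologically.

**Question 6.1.** Can IME amenable groups have non-homeomorphic asymptotic cones?

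Theorem 1.3 gives embeddings only. Austin obtains a bijection by using the properness of the cones, which fails in exponential growth. So the following part of his question remains open here.

**Question 6.2.** Do IME polycyclic groups have bi-Lipschitz equivalent asymptotic cones?

It would also be interesting to find examples as in Theorem 1.1 that are finitely presented, or that have intermediate growth.

## Appendix A. Registers for nilpotent groups

*Proof of Proposition 2.3.* We use induction on the Hirsch length. For $A=\mathbb Z$, take the dyadic odometer on $\mathbb Z_2\cong\mathbb B$.

Otherwise, choose a non-trivial central element $\zeta$ such that $B=A/\langle\zeta\rangle$ is torsion-free. Give $B$ the image generating set, and choose a length-preserving section $\mathrm{sec}:B\to A$. By induction, $B$ has a tame register on $\mathbb B$, with functions $\ell$ and $\varepsilon$.

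For $y\in\mathbb B$, let $y^{(j)}$ be $y$ with its first $j$ bits set to zero. Let $b_j(y)\in B$ be the element that carries $y^{(j-1)}$ to $y^{(j)}$, and put
$$p_j(y)=\mathrm{sec}(b_j(y))\cdots\mathrm{sec}(b_1(y)).$$
If $y$ and $y'$ agree beyond position $j$, define
$$\lambda(y',y)=p_j(y')^{-1}p_j(y).$$
This does not depend on the choice of $j$, and it has length at most $2j\ell(j)$. Its image in $B$ carries $y$ to $y'$, and $\lambda(y'',y')\lambda(y',y)=\lambda(y'',y)$.

For $g\in A$ with image $\bar g\in B$, define an integer $c(g,y)$ by
$$g=\lambda(\bar gy,y)\,\zeta^{c(g,y)}.$$
Since $\zeta$ is central, $c$ is a cocycle. So $A$ acts on $\mathbb B\times\mathbb Z_2$ by
$$g(y,w)=(\bar gy,\ w+c(g,y)).$$
This action is free and probability-preserving. Off a null set, two points lie in the same orbit exactly when they differ in finitely many bits.

If $(y,w)$ and $(y',w')$ agree beyond position $j$ in both coordinates, then they are related by $\lambda(y',y)\zeta^{w'-w}$. This element has length at most $2j\ell(j)+2^j|\zeta|\le Ce^{Cj}$.

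Now let $g$ be a generator, and let $i\le j$. Outside a set of measure $\varepsilon(i)$, the strings $y$ and $\bar gy$ agree beyond position $i$. In that case $\zeta^{c(g,y)}$ has length at most $1+2i\ell(i)$. Cyclic subgroups of nilpotent groups are at most polynomially distorted, so $|c(g,y)|\le Ce^{Ci}$.

Adding an integer $c$ to a random $2$-adic integer changes a bit beyond position $j$ with probability at most $|c|2^{-j}$. Therefore $g$ changes a bit beyond position $j$, in either coordinate, with probability at most
$$\varepsilon(i)+Ce^{Ci}2^{-j}.$$
Taking $i$ to be a small fixed multiple of $j$ makes this exponentially small in $j$. Interleaving the bits of $y$ and $w$ gives a tame register for $A$. ∎
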